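\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ind}{\operatorname{ind}}

\title{Integral Euler classes and symmetric closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma\subset\R^{2n}$ be a centrally symmetric, strongly convex hypersurface. Suppose that it has finitely many symmetric closed characteristics, all non-degenerate, with periods $T_1\le\dots\le T_m$. We prove that $m=n$ unless $1/T_i-1/T_j=1/(2T_1)$ for some $i,j$. This holds in every dimension, without pinching and without any assumption on the non-symmetric orbits. Apart from this one resonance, it answers a question of Abreu, Liu and Macarini in the non-degenerate convex antipodal case. The proof compares Euler classes of sublevel sets of Clarke's functional over $\Z$, which yields congruences between the periods and the Floquet multipliers.
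\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma\subset\R^{2n}$, $n\geq2$, be the smooth boundary of a compact convex domain, with positive definite second fundamental form. Two classical conjectures assert that $\Sigma$ carries at least $n$ closed characteristics, and that their number is either $n$ or infinite. After a long series of works including \cite{EH87,LZ02,LLZ02}, the first was proved in \cite{CGG24}. For results on the second, see \cite{HWZ98,CGG24,CGG26}.

If $\Sigma=-\Sigma$, a closed characteristic is called \emph{symmetric} when it is invariant under $-1$. Symmetric closed characteristics correspond to the non-contractible simple closed Reeb orbits on $\Sigma/\pm1\cong\mathbb{RP}^{2n-1}$. Abreu, Liu and Macarini \cite{ALM22} ask whether there are always at least $n$ of them. Their question is posed for star-shaped hypersurfaces and all free unitary cyclic symmetries. The answer is affirmative under pinching conditions \cite{Gir84}. Without pinching, two symmetric orbits were found for convex hypersurfaces in \cite{Wan09,Zha13}, and for dynamically convex ones in the work described in \cite{ALM22}.

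If the flow is non-degenerate and has finitely many closed orbits \emph{in total}, then it has exactly $n$ by \cite{CGG24}. This leaves open the case of few symmetric orbits and infinitely many non-symmetric ones. The difficulty is that the variational problem for symmetric orbits sees only odd iterates, and their indices do not determine $n$; see Section \ref{sec:comp}. We recover the missing information from the integral equivariant cohomology of the sublevel sets.

\medskip

Our setting is the following. Let $H$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sigma$, and let $J$ be the standard complex structure. We parametrize characteristics by $\dot x=J\nabla H(x)$. The \emph{multipliers} of a closed characteristic are the $2n-2$ eigenvalues of its linearized Poincar\'e map. It is \emph{non-degenerate} if no multiplier is a root of unity. Throughout the paper we assume:
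\begin{itemize}
\item[(F)] $\Sigma=-\Sigma$, and $\Sigma$ has finitely many symmetric closed characteristics $x_1,\dots,x_m$, all of them non-degenerate.
\end{itemize}
We write $T_1\le\dots\le T_m$ for their minimal periods and set $w_i:=T_1/T_i$. The other closed characteristics may be degenerate and infinite in number.

\subsection{The number of symmetric closed characteristics}

\begin{theorem}\label{thm:main}
Assume (F), and assume that
\begin{equation}\label{eq:res}
\frac1{T_i}-\frac1{T_j}\neq\frac1{2T_1}\qquad\text{for all }\;2\le i<j\le m.
\end{equation}
Then $m=n$, and the multipliers of $x_1$ are $e^{\pm2\pi\ii T_1/T_j}$, $2\le j\le n$.
\end{theorem}

\begin{cor}\label{cor:ell}
Assume (F), and assume that any two or three of the numbers $1/T_i$ are linearly independent over $\Q$. Then $m=n$, and each $x_i$ is elliptic with multipliers $e^{\pm2\pi\ii T_i/T_j}$, $j\neq i$. These are the multipliers of the ellipsoid with periods $T_1,\dots,T_n$.
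\end{cor}

\begin{remark}
Theorem \ref{thm:main} falls short of a complete answer to the question in \cite{ALM22}. We treat only the antipodal symmetry, we use convexity and non-degeneracy, and we do not know whether \eqref{eq:res} can be dropped. Section \ref{sec:comp} shows why our proof needs it.
\end{remark}

\subsection{Congruences between periods and multipliers}

For $t>0$ and an odd prime $q$, put
\[
N(t):=\#\{j\text{ odd}\mid 0<j<t\},\qquad
\Gamma_q(t):=\prod_{\substack{0<j<t\\ j\text{ odd},\ q\nmid j}}j.
\]
The function $\Gamma_q$ is a variant of Morita's $q$-adic Gamma function \cite{Mor75}. The following theorem does not require \eqref{eq:res}.

\begin{theorem}\label{thm:cong}
Assume (F). There are $\lambda_1=1$ and irrational numbers $\lambda_2,\dots,\lambda_n\in(0,1)$ such that the multipliers of $x_1$ are $e^{\pm2\pi\ii\lambda_\nu}$, $2\le\nu\le n$, and the following hold for every odd $l>0$.
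\begin{enumerate}[(a)]
\item $\displaystyle\sum_{\nu=1}^nN(l\lambda_\nu)=\sum_{i=1}^mN(lw_i)$.
\item $\displaystyle\prod_{\nu=1}^n\Gamma_q(l\lambda_\nu)\equiv\pm\prod_{i=1}^m\Gamma_q(lw_i)\pmod q\;$ for every prime $q$ dividing $l$.
\end{enumerate}
\end{theorem}

Statement (a) says that two spheres have the same dimension. To see that the sublevel sets are homology spheres, we adapt the argument of \cite{CGG24}. It combines index recurrence \cite{LZ02} with the Smith inequality, whose use in this type of problem goes back to \cite{She22}. Statement (b) says that the two spheres have the same Euler class, as in the homotopy classification of lens spaces \cite{Olu53}. Here we need an attaching map of degree exactly $\pm1$, so we work over $\Z$. Section \ref{sec:dup} deduces Theorem \ref{thm:main} from Theorem \ref{thm:cong} by an arithmetic argument.

\section{Clarke's functional and Morse indices}

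We rescale $\Sigma$ so that $T_1=2$. Then $x_i(t+1/w_i)=-x_i(t)$.

\subsection{The antiperiodic problem}\label{sec:clarke}

Let $E:=\{u\in L^2_{\rm loc}(\R,\R^{2n})\mid u(t+1)=-u(t)\}$, and let $\Pi u$ be the unique primitive of $u$ in $E$. With $H^*$ the Legendre transform of $H$, we set
\[
\A(u):=\frac12\int_0^1\langle J\Pi u,u\rangle\,dt,\qquad
\Psi(u):=\int_0^1H^*(-Ju)\,dt,
\]
\[
M:=\{\A=1\},\qquad Y_a:=\{u\in M\mid\Psi(u)<a\}.
\]
The space $M$ is homotopy equivalent to the sphere in the infinite dimensional positive space of $\A$, so it is contractible. The circle $G:=\R/2\Z$ acts on $M$ by time shift, without fixed points. We write $\C(j)$ for the representation $t\mapsto e^{\pi\ii jt}$ of $G$, and $\Z_l\subset G$ for the subgroup of order $l$.

A point $u$ is critical for $\Psi|_M$ with value $a$ exactly when $z=\Pi u$ solves $\dot z=aJ\nabla H(z)$. The critical set therefore consists of circles
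\[
C_{i,l}\cong G/\Z_l,\qquad \Psi(C_{i,l})=l/w_i,\qquad 1\le i\le m,\quad l>0\text{ odd}.
\]
The functional $\Psi|_M$ attains its minimum. Hence $m\geq1$, and $C_{1,1}$ consists of minimizers. By (F), all critical circles are Morse--Bott non-degenerate. Let $W_{i,l}$ be the negative space of the Hessian at a point of $C_{i,l}$. It is a representation of $\Z_l$.

We use the following standard form of Morse theory. Let $a_-<a_+$ be regular values with one critical value between them. Up to $G$-homotopy equivalence, $Y_{a_+}$ is obtained from $Y_{a_-}$ by attaching the disk bundles $G\times_{\Z_l}D(W_{i,l})$ of the circles on that level. Although $\Psi$ is only $C^{1,1}$, this follows from the finite dimensional reduction in \cite{EH87}; see also \cite{Wan09,MR20}. The reduction commutes with time shifts and with $-1$, so it restricts from periodic to antiperiodic loops. As $l$ is odd, the disk bundles are orientable. Thus each circle contributes one copy of $\Z$ to $\HH_*(Y_{a_+},Y_{a_-};\Z)$ in each of the degrees $\ind C_{i,l}$ and $\ind C_{i,l}+1$.

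For odd $q$, the map $u\mapsto\sqrt q\,u(q\,\cdot)$ preserves $\A$ and multiplies $\Psi$ by $q$. It gives a homeomorphism onto the fixed set,
\begin{equation}\label{eq:fix}
Y_a\cong(Y_{qa})^{\Z_q},
\end{equation}
under which the action of $G$ on the fixed set is the action on $Y_a$ composed with the $q$-fold cover $G\to G$.

\begin{lem}\label{lem:null}
There is $C>0$ such that the inclusion $Y_a\subset Y_{a+C}$ is null-homotopic for all $a>0$.
\end{lem}
\begin{proof}
We replace $Y_a$ by the homotopy equivalent cone $\{\Psi<a\A\}\subset E$. Regard $u|_{[0,1]}$ as the velocity of a path. Then $\A(u)$ is the symplectic area enclosed by this path and its chord. Fix the velocity $v$ of a closed loop with $\A(v)>0$, and choose $C$ with $\Psi(v)<C\A(v)$. Let $u\#_\theta v$ be the velocity of the concatenation, with the two pieces reparametrized over $[0,\theta]$ and $[\theta,1]$. Then
\[
\A(u\#_\theta v)=\A(u)+\A(v),\qquad
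\Psi(u\#_\theta v)=\frac{\Psi(u)}\theta+\frac{\Psi(v)}{1-\theta}.
\]
First follow $u\#_\theta0$ while $\theta$ decreases from $1$ to $\theta_0:=a/(a+C)$. Then follow $(1-s)u\#_{\theta_0}sv$ for $0\le s\le1$. This homotopy stays in $\{\Psi<(a+C)\A\}$ and ends at a constant map.
\end{proof}

\subsection{Bott's function}

Fix $x=x_i$ and put $\tau:=1/w_i$. Let $R(t)$ be the linearized flow, so that $\dot R=JH''(x)R$. Since $H''(x(t))$ is $\tau$-periodic, $R(2\tau)=R(\tau)^2$. On the symplectic plane spanned by $x(0)$ and $\dot x(0)$ we have $R(\tau)=-1$. On its symplectic complement, no eigenvalue of $R(\tau)$ is a root of unity.

After rescaling time, $W_{i,l}$ is isomorphic to the negative space of
\begin{equation}\label{eq:hess}
v\longmapsto\int\big(\langle H''(x)^{-1}Jv,Jv\rangle-\langle J\Pi v,v\rangle\big)\,dt
\end{equation}
on the functions with $v(t+l\tau)=-v(t)$. The constraint $\A=1$ can be ignored because the radial direction lies in the kernel of this form. For $0<s<2$, let $b(s)$ be the index of the Hermitian extension of \eqref{eq:hess} to the functions with $v(t+\tau)=e^{\pi\ii s}v(t)$. In each case $\Pi v$ is the primitive satisfying the same condition as $v$. Decomposing into eigenspaces of the shift by $\tau$ gives Bott's formula
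\begin{equation}\label{eq:bott}
W_{i,l}\otimes\C\cong\bigoplus_{0<j<2l,\ j\text{ odd}}\C(j)^{\oplus b(j/l)}
\end{equation}
as representations of $\Z_l$. We recall the following facts from \cite[Chapter I]{Eke90} and \cite{Lon02}.
\begin{enumerate}[(i)]
\item $b(s)=b(2-s)=\sum_{0<t<\tau}\dim_\C\ker(R(t)-e^{\pi\ii s})$.
\item The function $b$ is locally constant where $e^{\pi\ii s}$ is not an eigenvalue of $R(\tau)$. At an eigenvalue, $|b(s+0)-b(s-0)|$ is at most its multiplicity.
\item $b(1\pm0)=b(1)+1$, since both splitting numbers of $-1\in\mathrm{Sp}(2,\R)$ equal one.
\end{enumerate}
Hence there are $c_i\in\Z$, signs $\epsilon_{i\nu}$ and irrational numbers $\alpha_{i\nu}\in(0,\frac12)$ such that
\[
b+\mathbf 1_{\{1\}}=c_i+\sum_\nu\epsilon_{i\nu}\mathbf 1_{(1-2\alpha_{i\nu},\,1+2\alpha_{i\nu})}
\]
at rational points. The sum has at most $n-1$ terms, and $-e^{\pm2\pi\ii\alpha_{i\nu}}$ are eigenvalues of $R(\tau)$. By \eqref{eq:bott},
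\begin{equation}\label{eq:index}
\ind C_{i,l}+1=\mu_i(l):=c_il+\sum_\nu\epsilon_{i\nu}\big(2\lfloor l\alpha_{i\nu}\rfloor+1\big).
\end{equation}
We use this formula to define $\mu_i(l)$ for negative odd $l$ as well. Then $\mu_i(-l)=-\mu_i(l)$, and $\mu_i(l)\geq1$ for $l>0$. We write $\rho_i:=\lim_{l\to\infty}\mu_i(l)/l$.

The ellipticity statement in the next lemma is due to \cite{DDE92}.

\begin{lem}\label{lem:first}
There are $\lambda_1=1$ and irrational $\lambda_2,\dots,\lambda_n\in(0,1)$ such that the multipliers of $x_1$ are $e^{\pm2\pi\ii\lambda_\nu}$, $\nu\geq2$, and for every odd $l>0$,
\[
W_{1,l}\cong\bigoplus_{\nu=1}^n\ \bigoplus_{0<j<l\lambda_\nu,\ j\text{ odd}}\C(j)
\]
as real representations of $\Z_l$.
\end{lem}
\begin{proof}
Here $\tau=1$, and $b(1)=\ind C_{1,1}=0$. By (i), $R(t)+1$ is invertible for $0\le t<1$. The Cayley transform $S:=-J(R-1)(R+1)^{-1}$ satisfies
\[
S(0)=0,\qquad \dot S=2A^{T}H''(x)A>0,\qquad A:=R(R+1)^{-1}.
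\]
So $S(t)$ is positive definite for $0<t<1$, and its symplectic eigenvalues increase strictly. It follows that $R(t)$ is diagonalizable with eigenvalues $e^{\pm\pi\ii\lambda_\nu(t)}$, where each $\lambda_\nu(t)\in(0,1)$ increases strictly from $0$. Put $\lambda_\nu:=\lim_{t\to1}\lambda_\nu(t)$. By non-degeneracy, one of these limits is $1$ and the others are irrational. By (i), $b(s)=\#\{\nu\mid s<\lambda_\nu\}$ for $0<s\le1$. Now pair $j$ with $2l-j$ in \eqref{eq:bott}.
\end{proof}

\section{Equivariant topology of the sublevel sets}

\subsection{The sublevel sets are homology spheres}

\begin{lem}\label{lem:two}
For every regular value $a$, we have $\dim\HH_*(Y_a;\F_3)\le2$.
\end{lem}
\begin{proof}
Let $C$ be as in Lemma \ref{lem:null}, and fix a small $\varepsilon>0$. Call $L>0$ a \emph{recurrence time} if each $Lw_i$ is within $\varepsilon$ of an even integer $K_i$, and each $Lw_i\alpha_{i\nu}$ is within $\varepsilon$ of an integer. These are return times of a linear flow on a torus, so they occur with bounded gaps. They are regular values. For $\varepsilon$ small enough, \eqref{eq:index} gives even integers $d_i$ such that
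\[
|d_i-Lw_i\rho_i|<\tfrac12,\qquad
\mu_i(K_i+l)=d_i+\mu_i(l)\quad\text{for odd }l\text{ with }|l|\le C+2.
\]
Thus the circles $C_{i,l}$ with values in $(L,L+C+1)$ have index at least $d_i$. Those with values in $(L-C-1,L)$ have index at most $d_i-2$. In both cases, the index differs from $d_i$ by an amount bounded independently of $L$.

Let $L$ be large, and suppose $\widetilde\HH_k(Y_L;\F_3)\neq0$. Choose regular values $a_\pm$ with $C\le\pm(a_\pm-L)<C+1$. By Lemma \ref{lem:null}, both $\HH_{k+1}(Y_{a_+},Y_L;\F_3)$ and $\HH_k(Y_L,Y_{a_-};\F_3)$ are nonzero. Hence there are $i,i'$ with
\[
d_i-1\le k\le d_{i'}-1,
\]
and with $|d_i-d_{i'}|$ bounded independently of $L$. As $L$ is large, this forces $w_i\rho_i=w_{i'}\rho_{i'}$, and so $d_i=d_{i'}$. Therefore $k=d_i-1$ is odd. Since $Y_L$ is nonempty and has Euler characteristic zero, we obtain $\dim\HH_*(Y_L;\F_3)=2$.

The Smith inequality states that the total $\F_3$-Betti number of the fixed set of a finite $\Z_3$-complex is at most that of the complex \cite[Chapter III]{Bre72}. By \eqref{eq:fix},
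\[
\dim\HH_*(Y_a;\F_3)\le\dim\HH_*(Y_{3^ra};\F_3)
\]
whenever $3^ra$ is regular. If the lemma failed at $a$, it would fail on an interval $I$ of regular values. For large $r$, the interval $3^rI$ contains a large recurrence time. This is a contradiction.
\end{proof}

We regard the empty set as a sphere of dimension $-1$.

\begin{prop}\label{prop:sphere}
Let $Y_-\subset Y_+$ be the sublevel sets just below and just above a critical value, and let $r$ be the number of critical circles in $Y_-$.
\begin{enumerate}[(a)]
\item The critical level contains exactly one circle $C_{i,l}$, and its index is $2r$.
\item The space $Y_-$ is an integral homology $(2r-1)$-sphere. The attaching map of a fiber, $S(W_{i,l})\to Y_-$, is an isomorphism on integral homology.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:two} and $\chi(Y_\pm)=0$, the space $Y_\pm$ has the homology of a sphere $S^{2r_\pm-1}$ over $\F_3$, and hence over $\Q$. So $\HH_*(Y_+,Y_-;\Q)$ has dimension at most two, and the level contains one circle. The two relative classes have degrees $2r_-$ and $2r_+-1$. These degrees are consecutive, so $r_+\in\{r_-,r_-+1\}$.

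Let $c$ generate $\HH^2(BG;\Z)$. As $G$ acts without fixed points, the Gysin sequence gives $\HH_G^*(Y_\pm;\Q)=\Q[c]/(c^{r_\pm})$. Since $\HH^*_G(Y_+,Y_-;\Q)$ is one dimensional, $r_+\neq r_-$. Thus $r_+=r_-+1$ and the index is $2r_-$. By induction $r_-=r$, which proves (a).

By (a), $Y_-$ is built from cells of dimension at most $2r-1$. The pairs $(M,Y_-)$ and $(M,Y_+)$ have no homology below degrees $2r$ and $2r+2$, respectively. As $M$ is contractible, $\widetilde\HH_*(Y_-;\Z)$ is concentrated in degree $2r-1$, where
\[
\widetilde\HH_{2r-1}(Y_-;\Z)\cong\HH_{2r}(M,Y_-;\Z)\cong\HH_{2r}(Y_+,Y_-;\Z)\cong\Z.
\]
The last group is generated by the fiber disk $D(W_{i,l})$. This proves (b).
\end{proof}

\subsection{Euler classes}

Let $Y$ be a regular sublevel set containing $r$ critical circles. Let $CY$ be the cone on $Y$, with $C\emptyset$ a point. By Proposition \ref{prop:sphere}, $\HH_G^*(CY,Y;\Z)$ is a free $\Z[c]$-module on a Thom class $U_Y$ of degree $2r$, which is unique up to sign. The restriction of $U_Y$ to the vertex is $e(Y)c^r$ for a nonzero integer $e(Y)$.

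\begin{lem}\label{lem:euler}
We have $e(Y)=\pm\prod_{C_{i,j}\subset Y}j$.
\end{lem}
\begin{proof}
We have $e(\emptyset)=\pm1$ and $\HH^*_G(Y;\Z)=\Z[c]/(e(Y)c^r)$. This group vanishes in odd degrees and has order $|e(Y)|$ in large even degrees. If $Y_+$ is obtained from $Y_-$ by crossing $C_{i,j}$, the Thom isomorphism identifies $\HH_G^*(Y_+,Y_-;\Z)$ with an even shift of $\HH^*(B\Z_j;\Z)$. The exact sequence of the pair now gives $|e(Y_+)|=j\,|e(Y_-)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cong}]
Take the $\lambda_\nu$ from Lemma \ref{lem:first}. Put $W:=W_{1,l}$, and let $Y$ be the sublevel set just below the critical value $l$. It contains the circles $C_{i,j}$ with $j<lw_i$, and their number is $r=\sum_iN(lw_i)$. Proposition \ref{prop:sphere}.(a) gives $\dim W=2r$. With Lemma \ref{lem:first}, this proves (a).

Let $q$ be a prime dividing $l$, and let $Y'\subset Y$ and $W'\subset W$ be the fixed sets of $\Z_q$. By \eqref{eq:fix}, $Y'$ is the sublevel set just below $l/q$. It is therefore a homology $(2r'-1)$-sphere, where $r'<r$ counts the circles $C_{i,j}\subset Y$ with $q\mid j$. Since $G$ acts on $Y'$ through the $q$-fold cover, Lemma \ref{lem:euler} shows that $e(Y')$ is, up to sign, the product of these $j$. For degree reasons, $U_Y$ restricts to $\kappa\,c^{r-r'}U_{Y'}$ with $\kappa\in\Z$. Restricting further to the vertex gives
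\[
\kappa=\frac{e(Y)}{e(Y')}=\pm\prod_i\Gamma_q(lw_i).
\]

Now restrict the group to $\Z_q$. The Thom class of $W$ restricts to the Thom class of $W'$ times the Euler class of $W/W'$. By Lemma \ref{lem:first}, this Euler class is
\[
\pm\prod_\nu\Gamma_q(l\lambda_\nu)\,c^{r-r'}\in\HH^{2(r-r')}(B\Z_q;\Z)\cong\Z/q\Z.
\]
The attaching map $S(W)\to Y$ is $\Z_q$-equivariant. Its restriction $S(W')\to Y'$ is the attaching map of a fiber disk at the level $l/q$. By Proposition \ref{prop:sphere}.(b), both maps are integral homology isomorphisms, so both pull Thom classes back to Thom classes, up to sign. Comparing the two restriction formulas proves (b).
\end{proof}

\section{Duplication relations}\label{sec:dup}

\subsection{Relations among sawtooth functions}

We identify the irrational points of $\R/\Z$ with the irrational numbers in $(0,1)$. A \emph{divisor} is a finitely supported integer-valued function $f$ on this set. It is \emph{odd} if $f(-\theta)=-f(\theta)$. Let $B(y):=1-2(y-\lfloor y\rfloor)$, and define
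\[
\widehat f(l):=\sum_\theta f(\theta)B(l\theta),\qquad
(\Delta f)(\theta):=f(2\theta)-f(\theta).
\]
The operator $\Delta$ sends the point mass $\delta_\phi$ to $\delta_{\phi/2}+\delta_{(1+\phi)/2}-\delta_\phi$. Since $B(y)+B(y+\frac12)=B(2y)$, we have $\widehat{\Delta f}(l)=0$ for odd $l$. These are the duplication cases of the distribution relations studied in \cite{Kub79}.

A \emph{tree} is an equivalence class for the relation
\[
\theta\sim\theta'\quad\Longleftrightarrow\quad 2^a\theta=2^b\theta'\ \text{ for some }a,b\geq0.
\]
The operator $\Delta$ acts on each tree separately. For trees $\T,\T'$, write $\T'<\T$ if $r\T'\subset\T$ for some odd $r>1$. By irrationality, this is a strict partial order, and $-\T\neq\T$.

\begin{lem}\label{lem:rel}
Let $f$ be an odd divisor with $\widehat f(l)=0$ for all odd $l>0$. Then $f=\Delta g$ for an odd divisor $g$.
\end{lem}
\begin{proof}
We use induction on the number of trees meeting the support of $f$. Let $\T$ be minimal among them.

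For irrational $\theta$, the points $l\theta$ with $l$ odd are equidistributed. So the Fourier series $\sum_{r\neq0}e^{2\pi\ii rl\theta}/(\pi\ii r)$ converges to $B(l\theta)$ in mean square over odd $l$. The mean of $e^{2\pi\ii l\eta}$ over odd $l$ is $1$ for $\eta=0$, $-1$ for $\eta=\frac12$, and $0$ for all other $\eta\in\R/\Z$. Taking the mean of $\widehat f(l)e^{-2\pi\ii l\xi}$ and using that $f$ is odd, we obtain
\begin{equation}\label{eq:sib}
F(\xi)=F(\xi+\tfrac12),\qquad\text{where}\quad
F(\xi):=\sum_{r\geq1}\frac1r\sum_{r\theta=\xi}f(\theta).
\end{equation}
This sum is finite. For $\xi\in\T$, only $r=1,2,4,\dots$ contribute, by the minimality of $\T$. Hence
\[
F(2\xi)=f(2\xi)+\tfrac12\big(F(\xi)+F(\xi+\tfrac12)\big)=f(2\xi)+F(\xi).
\]
By \eqref{eq:sib}, the formula $g(2\xi):=F(\xi)$ defines a function on $\T$. The last identity says that $f=\Delta g$ on $\T$.

If $F(\xi)\neq0$ with $\xi\in\T$, then both $\xi$ and $\xi+\frac12$ lie in the forward orbit of $\T\cap\operatorname{supp}f$ under doubling. This set is the union of a finite set and the orbit of a single point. The orbit of an irrational point contains no two points differing by $\frac12$. So $g$ has finite support. It is integer-valued, as one sees by applying $g(2\theta)=g(\theta)+f(\theta)$ along a chain of preimages. Extend $g$ oddly to $-\T$ and by zero elsewhere, and apply the induction hypothesis to $f-\Delta g$.
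\end{proof}

\subsection{The divisor of the shortest orbit}

Put $\theta(t):=(1+t)/2$. If $l$ is odd and $lt$ is not an odd integer, then
\begin{equation}\label{eq:NB}
2N(lt)=lt+B(l\theta(t)).
\end{equation}
For $i\geq2$, the number $lw_i$ is never an odd integer, by Proposition \ref{prop:sphere}.(a). In particular $w_i<1$. In Theorem \ref{thm:cong}.(a), we cancel the terms with $\lambda_1=w_1=1$. The parts linear in $l$ must agree because $B$ is bounded. What remains is
\begin{equation}\label{eq:saw}
\sum_{\nu=2}^nB(l\theta(\lambda_\nu))=\sum_{i=2}^mB(l\theta(w_i))\qquad\text{for all odd }l>0.
\end{equation}

It follows that $w_2,\dots,w_m$ are irrational. Indeed, average \eqref{eq:saw} over $l\equiv1$ modulo an even common denominator of the rational $\theta(w_i)$. Each irrational term has mean zero, while each rational term is the constant $B(\theta(w_i))=-w_i<0$.

We can therefore define an odd divisor $D$ by
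\[
D(\theta(t)):=\#\{\nu\mid\lambda_\nu=t\}-\#\{i\mid w_i=t\},\qquad t\in(0,1)\setminus\Q.
\]
By \eqref{eq:saw} and Lemma \ref{lem:rel}, $D=\Delta g$ for an odd divisor $g$. The congruences allow us to divide by $\Delta$ a second time.

\begin{prop}\label{prop:square}
There is an odd divisor $f$ with $D=\Delta^2f$.
\end{prop}
\begin{proof}
Put $\|g\|:=\sum_\phi|g(\phi)|$, and fix an odd prime $q>16^{4\|g\|}$. Let $l=qk$ with $k>0$ odd. We write $\approx$ for equality in $(\Z/q\Z)^\times$ up to a fourth root of unity. For $0<\theta<1$, put
\[
\gamma(\theta):=\prod_{0<j<l\theta,\ q\nmid j}j.
\]
The substitution $j\mapsto l-j$ and Wilson's theorem give
\begin{equation}\label{eq:refl}
\gamma(\tfrac12)\approx1,\qquad\gamma(\theta)\gamma(1-\theta)\approx1\quad\text{for irrational }\theta.
\end{equation}
Writing an odd $j$ as $2j'-l\equiv2j'\pmod q$, we get
\begin{equation}\label{eq:odd}
\Gamma_q(lt)\approx2^{N(lt)-N(kt)}\,\gamma(\theta(t)),\qquad 0<t<1.
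\end{equation}
Separating the even and the odd factors of $\gamma(\phi)$ in the same way, we get
\begin{equation}\label{eq:dupl}
\gamma(\phi)\approx2^{\lfloor l\phi\rfloor-\lfloor k\phi\rfloor}\,\gamma\big(\tfrac\phi2\big)\,\gamma\big(\tfrac{1+\phi}2\big)\quad\text{for irrational }\phi\in(0,1).
\end{equation}

Cancel the common factor $\Gamma_q(l)$ in Theorem \ref{thm:cong}.(b), and insert \eqref{eq:odd}. The powers of $2$ cancel by Theorem \ref{thm:cong}.(a), applied to $l$ and to $k$. Hence $\prod_{\theta>1/2}\gamma(\theta)^{D(\theta)}\approx1$. By \eqref{eq:refl}, the same holds for the product over all $\theta$. Since $D=\Delta g$, formula \eqref{eq:dupl} now gives
\[
16^{s(k)}\equiv1\pmod q,\qquad
s(k):=\sum_\phi g(\phi)\big(\lfloor qk\phi\rfloor-\lfloor k\phi\rfloor\big).
\]
We have
\[
s(k)=(q-1)k\sum_\phi g(\phi)\phi+\tfrac12h(k),\qquad h(k):=\widehat g(qk)-\widehat g(k),
\]
and $|h|\le2\|g\|$. So the integer $\sigma:=s(k+4)-2s(k+2)+s(k)$ satisfies $|\sigma|\le4\|g\|$ and $16^\sigma\equiv1\pmod q$. By the choice of $q$, it is zero. Thus $h$ is an affine function of the odd integer $k$. It is bounded and has mean zero, so it vanishes.

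Let $q_*g$ be the push-forward of $g$ under multiplication by $q$. Then $\widehat{q_*g}(k)=\widehat g(qk)$, so $q_*g-g$ lies in the image of $\Delta$ by Lemma \ref{lem:rel}. As $q$ is odd, $q_*$ commutes with $\Delta$. Call a tree \emph{essential} if the restriction of $g$ to it is not in the image of $\Delta$. If $\T$ is essential, then $(q_*g)|_\T$ is not in the image of $\Delta$ either. Hence $q\T'\subset\T$ for some essential tree $\T'$. The finite set of essential trees thus has no minimal element, so it is empty. Therefore $g=\Delta f$. We make $f$ odd by choosing it on one tree of each pair $\pm\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:square},
\[
D(\theta)=f(4\theta)-2f(2\theta)+f(\theta).
\]
Suppose $f\neq0$. Since its support is finite, it contains a point $\psi$ none of whose iterated preimages under doubling lies in the support. The point $-\psi$ has the same property, so we may assume $f(\psi)<0$. Then $D(\theta)=f(\psi)<0$ whenever $4\theta=\psi$. This applies to
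\[
\frac{\psi+2}4=\theta\Big(\frac\psi2\Big)\qquad\text{and}\qquad
\frac{\psi+3}4=\theta\Big(\frac{\psi+1}2\Big).
\]
So $\psi/2$ and $(\psi+1)/2$ both occur among $w_2,\dots,w_m$. Their difference is $\frac12$, contrary to \eqref{eq:res}.

Hence $f=0$ and $D=0$. The multisets $\{\lambda_2,\dots,\lambda_n\}$ and $\{w_2,\dots,w_m\}$ therefore coincide, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ell}]
The hypothesis implies \eqref{eq:res}, so $m=n$. Fix $i$, and put $\eta_j:=\theta(T_i/T_j)\in\R/\Z$ for $j\neq i$. These points are irrational, and the $2n-2$ trees containing the points $\pm\eta_j$ are distinct. By Proposition \ref{prop:sphere}.(a), $\ind C_{i,l}=2\sum_jN(lT_i/T_j)$. Comparing the bounded parts of \eqref{eq:index} and \eqref{eq:NB} gives
\[
\sum_\nu\epsilon_{i\nu}B(l\alpha_{i\nu})=\sum_{j\neq i}B(l\eta_j)\qquad\text{for all odd }l>0.
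\]
By Lemma \ref{lem:rel}, there is a divisor $g_i$ with
\[
\sum_\nu\epsilon_{i\nu}(\delta_{\alpha_{i\nu}}-\delta_{-\alpha_{i\nu}})-\sum_{j\neq i}(\delta_{\eta_j}-\delta_{-\eta_j})=\Delta g_i.
\]
If $g_i$ is nonzero on a tree, then $\Delta g_i$ is nonzero at three or more of its points. Two of them are the preimages of a point of $\operatorname{supp}g_i$ that has no preimage in the support. The third is a point of the support whose double is not in the support.

Consequently, the tree of each $\eta_j$ contains one of the points $\pm\alpha_{i\nu}$. Since there are at most $n-1$ indices $\nu$, it contains exactly one. Then $\Delta g_i$ has at most two support points in this tree, so it vanishes there, and $\eta_j=\pm\alpha_{i\nu}$. Thus $e^{\pm\pi\ii T_i/T_j}$ are eigenvalues of $R(\tau)$, and their squares are the multipliers of $x_i$.
\end{proof}

\section{Some computations}\label{sec:comp}

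We give two sets of numerical data, which show what the congruences add and where our argument stops. We do not claim that the second one comes from a hypersurface. Let $0<t<\frac18$ be irrational.

First take
\[
(w_i)=(1,\ 1-t),\qquad(\lambda_\nu)=(1,\ t,\ 1-2t),
\]
so that $m=2$ and $n=3$. Here $\sum\lambda_\nu=\sum w_i$ and $D=\Delta(\delta_t-\delta_{-t})$. Hence Theorem \ref{thm:cong}.(a) holds for every odd $l$, and the indices of the circles $C_{1,l}$ are those of an ellipsoid in $\R^4$. However, $\Delta$ is injective and a point mass is not in its image. So these data are excluded by Proposition \ref{prop:square}, that is, by the integral Euler class.

Next take
\begin{align*}
(w_i)&=\big(1,\ 1-2t,\ 1-4t,\ \tfrac12+2t,\ \tfrac12+t,\ t\big),\\
(\lambda_\nu)&=\big(1,\ 1-t,\ 1-8t,\ \tfrac12-t,\ \tfrac12-2t,\ 4t,\ 4t,\ 2t\big),
\end{align*}
up to order, so that $m=6$ and $n=8$. Again $\sum\lambda_\nu=\sum w_i$, and now
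\[
D=\Delta^2\big(\delta_{-2t}+\delta_{-4t}-\delta_{2t}-\delta_{4t}\big).
\]
Proposition \ref{prop:square} does not exclude these data. They violate \eqref{eq:res}, since $(\frac12+t)-t=\frac12$.

\begin{thebibliography}{HWZ98}

\bibitem[ALM22]{ALM22} M.~Abreu, H.~Liu, and L.~Macarini, \emph{Symmetric periodic Reeb orbits on the sphere}, arXiv:2211.16470.

\bibitem[Bre72]{Bre72} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CGG24]{CGG24} E.~\c{C}ineli, V.~Ginzburg, and B.~G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures}, arXiv:2410.13093.

\bibitem[CGG26]{CGG26} E.~\c{C}ineli, V.~Ginzburg, and B.~G\"urel, \emph{On the Hofer--Zehnder conjecture for Reeb flows without symmetry}, arXiv:2611.17542.

\bibitem[DDE92]{DDE92} G.~Dell'Antonio, B.~D'Onofrio, and I.~Ekeland, \emph{Les syst\`emes hamiltoniens convexes et pairs ne sont pas ergodiques en g\'en\'eral}, C. R. Acad. Sci. Paris S\'er. I \textbf{315} (1992).

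\bibitem[Eke90]{Eke90} I.~Ekeland, \emph{Convexity methods in Hamiltonian mechanics}, Springer, 1990.

\bibitem[EH87]{EH87} I.~Ekeland and H.~Hofer, \emph{Convex Hamiltonian energy surfaces and their periodic trajectories}, Comm. Math. Phys. \textbf{113} (1987).

\bibitem[Gir84]{Gir84} M.~Girardi, \emph{Multiple orbits for Hamiltonian systems on starshaped surfaces with symmetries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984).

\bibitem[HWZ98]{HWZ98} H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. \textbf{148} (1998).

\bibitem[Kub79]{Kub79} D.~Kubert, \emph{The universal ordinary distribution}, Bull. Soc. Math. France \textbf{107} (1979).

\bibitem[LLZ02]{LLZ02} C.~Liu, Y.~Long, and C.~Zhu, \emph{Multiplicity of closed characteristics on symmetric convex hypersurfaces in $\R^{2n}$}, Math. Ann. \textbf{323} (2002).

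\bibitem[Lon02]{Lon02} Y.~Long, \emph{Index theory for symplectic paths with applications}, Birkh\"auser, 2002.

\bibitem[LZ02]{LZ02} Y.~Long and C.~Zhu, \emph{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. \textbf{155} (2002).

\bibitem[MR20]{MR20} M.~Mazzucchelli and M.~Radeschi, \emph{On the structure of Besse convex contact spheres}, arXiv:2012.05389.

\bibitem[Mor75]{Mor75} Y.~Morita, \emph{A $p$-adic analogue of the $\Gamma$-function}, J. Fac. Sci. Univ. Tokyo \textbf{22} (1975).

\bibitem[Olu53]{Olu53} P.~Olum, \emph{Mappings of manifolds and the notion of degree}, Ann. of Math. \textbf{58} (1953).

\bibitem[She22]{She22} E.~Shelukhin, \emph{On the Hofer--Zehnder conjecture}, Ann. of Math. \textbf{195} (2022).

\bibitem[Wan09]{Wan09} W.~Wang, \emph{Symmetric closed characteristics on symmetric compact convex hypersurfaces in $\R^{2n}$}, J. Differential Equations \textbf{246} (2009).

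\bibitem[Zha13]{Zha13} D.~Zhang, \emph{$P$-cyclic symmetric closed characteristics on compact convex $P$-cyclic symmetric hypersurface in $\R^{2n}$}, Discrete Contin. Dyn. Syst. \textbf{33} (2013).

\end{thebibliography}
\end{document}
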